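# Higher Temperley–Lieb algebras and decorated webs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $TL_N(X)$ be the quotient of the Hecke algebra of a Coxeter graph $X$ by the symmetrizers of the connected subgraphs with $N$ nodes. For every $N$, we present the algebras of types $B$ and $D$ by decorated webs and construct diagram bases over the Laurent polynomial ring, with unequal parameters in type $B$. The algebras of Green's decorated tangle calculus are the case $N=2$. We also prove that, for a finite irreducible Coxeter group, Graham's basis theorem extends to all $N$ if and only if the type is not $E_6$, $E_7$, $E_8$ or $H_4$.

## Introduction

The Temperley–Lieb algebra belongs to a sequence of quotients of the Hecke algebra of type $A$. The $N$-th quotient kills the symmetrizer on $N+1$ strands and describes the tensor powers of the natural module for quantum $\mathfrak{gl}_N$. It has a basis indexed by permutations with no decreasing subsequence of length $N+1$ [13, 20], and its diagram calculus is that of webs [4, 5].

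For $N=2$, the theory extends to other Coxeter graphs. Graham [9] showed that the quotient always has a basis indexed by fully commutative elements. Green [10] realized the quotients of types $B$ and $D$ by decorated tangles. Calculi followed in types $H$ and $E$ [11, 12] and in the classical affine types [2, 6, 7].

Less is known for larger $N$. Cyclotomic web categories without a bound on the labels have integral bases [21], and annular $\mathfrak{gl}_N$ webs have been related to quotients of Ariki–Koike algebras [16]. Poulain d'Andecy and Zaimi [19] found a pattern-avoiding basis for the quotient of the type $B$ Hecke algebra by one quasi-idempotent of type $B_2$. They also asked whether certain further $\mathfrak{gl}_N$ quotients, different from ours, are free.

Here we extend both main theorems of [10], the presentation as well as the basis, to all $N$ (Theorems 4.1 and 4.2). The main difficulty is the linear independence of the diagrams. We prove it using the exotic Robinson–Schensted correspondence [15, 18]. We then determine the finite Coxeter groups for which such a basis theorem holds for every $N$ (Theorem 4.3).

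## 1. Higher Temperley–Lieb algebras of types B and D

Let $X$ be the graph of a finite Coxeter system $(W,S)$ with length function $\ell$. The Hecke algebra $\mathcal H(X)$ has its usual basis $\{T_w\}$ over $\mathcal A=\mathbb Z[v^{\pm1}]$, normalized by
$$(T_s-v_s)(T_s+v_s^{-1})=0,\qquad v_s=v.$$
In type $B_n$ we use generators $s_0,\dots,s_{n-1}$ with $m(s_0,s_1)=4$. There we allow a second parameter, taking $v_{s_0}=Q$ and $\mathcal A=\mathbb Z[v^{\pm1},Q^{\pm1}]$. We write $T_i=T_{s_i}$ and $[a]=(v^a-v^{-a})/(v-v^{-1})$.

Let $v_w$ be the product of the $v_s$ along a reduced expression for $w$. For $J\subseteq S$, let $w_J$ be the longest element of $W_J$, and put
$$C_J=\sum_{w\in W_J}v_wv_{w_J}^{-1}T_w,\qquad B_s=C_{\{s\}}=T_s+v_s^{-1}.$$
Then $T_sC_J=C_JT_s=v_sC_J$ for $s\in J$. Let $*$ be the anti-automorphism fixing each $T_s$. For $K\subseteq J$ we have
$$C_J=Y_{J,K}C_K=C_KY_{J,K}^*,\qquad Y_{J,K}=\sum_d v_dv_{w_K}v_{w_J}^{-1}T_d,\tag{1.1}$$
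where $d$ runs over the shortest representatives of $W_J/W_K$.

We define $TL_N(X)$ to be the quotient of $\mathcal H(X)$ by the ideal generated by the $C_J$ with $J$ connected and $|J|=N$.

Call $u$ a *factor* of $w$ if $w=xuy$ with $\ell(w)=\ell(x)+\ell(u)+\ell(y)$. We say that $w$ is *$N$-admissible* if it has no factor $w_J$ with $J$ connected and $|J|=N$. For $N=2$ and equal parameters, these definitions give Graham's algebra and the fully commutative elements.

Fix any reduced expression for each $w$, and let $B_w$ be the corresponding product of the $B_s$.

**Lemma 1.1.** *Let $\mathcal F$ be a family of subsets of $S$. Let $I$ be the ideal generated by the $C_J$ with $J\in\mathcal F$, and let $W^{\mathcal F}$ be the set of elements with no factor $w_J$, $J\in\mathcal F$. Then each $T_w$ is congruent modulo $I$ to a combination of elements $T_u$ with $u\in W^{\mathcal F}$ and $\ell(u)\le\ell(w)$. Both $\{T_w:w\in W^{\mathcal F}\}$ and $\{B_w:w\in W^{\mathcal F}\}$ span $\mathcal H(X)/I$, and one is a basis if and only if the other is.*

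*Proof.* If $w=xw_Jy$ with lengths adding and $J\in\mathcal F$, then $T_xC_JT_y\in I$ equals $T_w$ plus shorter terms. The first assertion follows by induction. Since $B_w$ equals $T_w$ plus shorter terms, the two families are related modulo $I$ by a unitriangular matrix. ∎

In $\mathcal H(B_n)$, put
$$P_a=C_{\{s_1,\dots,s_{a-1}\}},\qquad Z_a=C_{\{s_0,\dots,s_{a-1}\}}\qquad(1\le a\le n).$$
An *$N$-interval* is a set $\{s_i,\dots,s_{i+N-1}\}$ with $i\ge1$.

In type $B$ we can treat a larger family of algebras. For $N,k\ge1$, let $TL_{N,k}(B_n)$ be the quotient of $\mathcal H(B_n)$ by the $C_J$ for all $N$-intervals $J$, together with $Z_k$ if $k\le n$. Thus $TL_N(B_n)=TL_{N,N}(B_n)$.

Let $\mathcal H'$ be the specialization of $\mathcal H(B_n)$ at $Q=1$. It is $\mathbb Z/2$-graded, with $T_0$ odd and the other generators even. Its even part is $\mathcal H(D_n)$, where $s_{\bar1}=s_0s_1s_0$ and $T_{\bar1}=T_0T_1T_0$. Let $Z_a^+$ and $Z_a^-$ be the even and odd parts of $Z_a$. Then $Z_a^-=Z_a^+T_0$, and $Z_a^+=C_{\{s_{\bar1},s_1,\dots,s_{a-1}\}}$ for $a\ge2$.

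**Lemma 1.2.** *Let $N\ge2$, and let $I$ be the ideal defining $TL_N(D_n)$. Then $I\oplus IT_0$ is the ideal of $\mathcal H'$ generated by the $C_J$ for all $N$-intervals $J$, together with $Z_N^+$ if $3\le N\le n$.*

*Proof.* Conjugation by $T_0$ exchanges the nodes $1$ and $\bar1$, so it preserves $I$, and $I\oplus IT_0$ is an ideal. A connected set of $N$ nodes of $D_n$ is an $N$-interval, the image of one under this exchange, or the set $\{s_{\bar1},s_1,\dots,s_{N-1}\}$ with $N\ge3$. ∎

## 2. Decorated webs

A *web* is a crossing-free trivalent graph in a rectangle. Its edges run upwards and are labelled by positive integers. Each vertex is a merge $m_{a,b}:(a,b)\to(a+b)$ or a split $\Delta_{a,b}:(a+b)\to(a,b)$.

The labels along the south and north faces are compositions of the same integer, and are the source and target of the web. The product $fg$ places $f$ above $g$, and $f\otimes g$ places $f$ to the west of $g$. We write $1^n$ for the composition $(1,\dots,1)$.

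In a *decorated web*, an edge may carry a decoration at any height where it is the westernmost edge. We write $\beta_a$ for a decorated edge labelled $a$. Formally, a decorated web is a composable word in the layers
$$1\otimes m_{a,b}\otimes1,\qquad 1\otimes\Delta_{a,b}\otimes1,\qquad \beta_a\otimes1,$$
up to interchanging layers which involve disjoint sets of edges.

```
    a+b        a   b        1   1           a
     |          \ /          \ /            |
     |           |            |            / \
    / \          |            | 2       1 *   | a-1
   a   b        a+b          / \           \ /
                            1   1           |
                                            a
   merge       split       dumbbell        O_a
```

*Figure 1. Some webs. The asterisk is a decoration.*

The following rungs move part of a label to the right or left. Each has source $(a,b)$, and edges labelled $0$ are erased:
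$$R^{(d)}=(1\otimes m_{d,b})(\Delta_{a-d,d}\otimes1),\qquad L^{(c)}=(m_{a,c}\otimes1)(1\otimes\Delta_{c,b-c}).$$

**Undecorated relations.** These are associativity and the square switch:
$$m_{a+b,c}(m_{a,b}\otimes1)=m_{a,b+c}(1\otimes m_{b,c}),\qquad(\Delta_{a,b}\otimes1)\Delta_{a+b,c}=(1\otimes\Delta_{b,c})\Delta_{a,b+c},\tag{W1}$$
$$L^{(c)}R^{(d)}=\sum_{j=\max(0,c-b)}^{\min(c,d)}\begin{bmatrix}a-b+c-d\\ j\end{bmatrix}R^{(d-j)}L^{(c-j)}.\tag{W2}$$
In (W2) the source is $(a,b)$, the integers $a,b,c,d\ge0$ satisfy $d\le a$ and $c\le b+d$, and the bracket is the balanced quantum binomial coefficient.

**Relations for type B.** For $a\ge2$, put
$$O_a=m_{1,a-1}(\beta_1\otimes1)\Delta_{1,a-1},\qquad\kappa_a=[a-1](Qv^{-1}+Q^{-1}v).$$
The relations are
$$\beta_1\beta_1=(Q+Q^{-1})\beta_1,\tag{B1}$$
$$\beta_a\,m_{a-1,1}=(O_a-\kappa_a)\,m_{a-1,1}(\beta_{a-1}\otimes1).\tag{B2}$$

**Relations for type D.** Here there are two kinds of decoration, *even* ones $\beta_a^+$ and *odd* ones $\beta_a^-$. Let $O_a^-$ be the web $O_a$ with an odd decoration. The relations are
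$$\beta_1^+=1,\qquad\beta_1^-\beta_1^-=1,\tag{D1}$$
$$\beta_a^\pm\,m_{a-1,1}=O_a^-\,m_{a-1,1}(\beta_{a-1}^\mp\otimes1)-[a-2]\,m_{a-1,1}(\beta_{a-1}^\pm\otimes1).\tag{D2}$$

We understand (B2) and (D2) to include their reflections in a horizontal line. All relations may be applied inside a larger web.

We also need some named webs from $1^n$ to itself. For $1\le i<n$, let $e_i$ be the dumbbell $\Delta_{1,1}m_{1,1}$ on strands $i$ and $i+1$. In type $B$, let $e_0=\beta_1\otimes1$. In type $D$, let $t=\beta_1^-\otimes1$ and $e_{\bar1}=te_1t$.

**Example.** Erase the edges labelled $2$. Then $e_i$ (for $i\ge1$) and $e_{\bar1}$ become the tangles with the same names in [10, §2], and $O_2$ becomes a decorated loop.

## 3. Review of results in type A

Let $\mathcal H_A=\mathcal H(A_{n-1})$. For a composition $\mathbf a$ of $n$, let $C_{\mathbf a}$ be the element $C_J$ belonging to the Young subgroup of $\mathbf a$.

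The next theorem is the web presentation of the $q$-Schur category. It goes back to [5]. The integral form is [4, Theorem 2] (see also [17]), which we state in terms of permutation modules.

**Theorem 3.1.** *There is a fully faithful functor from the $\mathcal A$-linear category of undecorated webs between compositions of $n$, modulo* (W1) *and* (W2), *to right $\mathcal H_A$-modules. It sends $\mathbf a$ to $C_{\mathbf a}\mathcal H_A$, a merge $\mathbf a\to\mathbf b$ to the map $C_{\mathbf a}h\mapsto C_{\mathbf b}h$, and a split to the inclusion.*

In particular, the undecorated endomorphisms of $1^n$ form $\mathcal H_A$, with $e_i=B_i$. A merge acts as left multiplication by the appropriate element $Y_{J,K}$ of (1.1).

Let $m_{\mathbf a}:1^n\to\mathbf a$ and $\Delta_{\mathbf a}:\mathbf a\to1^n$ be the iterated merge and split. Then $\Delta_{\mathbf a}m_{\mathbf a}=C_{\mathbf a}$.

**Lemma 3.2.** *Every undecorated web $1^n\to\mathbf a$ lies in $m_{\mathbf a}\mathcal H_A$. Every undecorated web $\mathbf a\to1^n$ lies in $\mathcal H_A\Delta_{\mathbf a}$.*

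*Proof.* A homomorphism $\mathcal H_A\to C_{\mathbf a}\mathcal H_A$ is determined by the image $C_{\mathbf a}h$ of $1$, so it is $m_{\mathbf a}h$.

A homomorphism in the other direction sends $C_{\mathbf a}$ to an element $y$ with $yT_s=vy$ for each generator $s$ of the Young subgroup. Comparing coefficients gives $y=hC_{\mathbf a}$ for some $h$, so the homomorphism is $h\Delta_{\mathbf a}$. ∎

## 4. The main results

View $W(B_n)$ as the group of permutations $w$ of $\pm[n]=\{\pm1,\dots,\pm n\}$ with $w(-p)=-w(p)$. Here $s_0$ exchanges $\pm1$, and $s_i$ exchanges $i$ and $i+1$ for $i\ge1$. The subgroup $W(D_n)$ consists of the $w$ for which an even number of $w(1),\dots,w(n)$ are negative.

Two indices $p<q$ *cross* in $w$ if $w(p)>w(q)$. A *clique* of $w$ is a set $K\subseteq\pm[n]$ whose elements cross pairwise. It is *skew* if $K\cap-K=\emptyset$, and *symmetric* if $K=-K$.

**Example.** If $(w(1),\dots,w(4))=(-1,4,-3,2)$, then $\{\pm1,\pm3\}$ is a symmetric clique. It contains every clique of size $3$, so no such clique is skew.

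For $w$ in $W(B_n)$ or $W(D_n)$, let $e_w$ be the web obtained by stacking the generators $e_i$ along the chosen reduced expression in that group. For a bipartition $(\mu,\nu)$ of $n$, let $f_{\mu,\nu}$ be the number of standard bitableaux of that shape.

**Theorem 4.1.** *Let $n\ge2$ and $N,k\ge1$. Let $\mathcal T_{N,k}(B_n)$ be the $\mathbb Z[v^{\pm1},Q^{\pm1}]$-algebra of decorated webs from $1^n$ to itself, subject to* (W1), (W2), (B1), (B2) *and the following rule: a web is zero if it has an edge with label greater than $N$, or a decorated edge with label $k$.*

*Then $B_i\mapsto e_i$ defines an isomorphism $TL_{N,k}(B_n)\to\mathcal T_{N,k}(B_n)$.*

*This algebra is free, with a basis consisting of the webs $e_w$ such that*

1. *$w$ has no skew clique of size $N+1$, and*
2. *$w$ has no symmetric clique of size $2k$.*

*Its rank is*
$$r_{N,k}=\sum_{\mu_1+\nu_1\le N,\ \mu_1<k}f_{\mu,\nu}^2 .$$
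*For $k=N$, conditions* (1) *and* (2) *describe the $N$-admissible elements.*

**Theorem 4.2.** *Let $n\ge4$ and $N\ge2$. Let $\mathcal T_N(D_n)$ be the $\mathbb Z[v^{\pm1}]$-algebra of webs from $1^n$ to itself with an even number of odd decorations, subject to* (W1), (W2), (D1), (D2) *and the following rule: a web is zero if it has an edge with label greater than $N$, or if $N\ge3$ and it has a decorated edge with label $N$.*

*Then $B_i\mapsto e_i$ $(i=\bar1,1,\dots,n-1)$ defines an isomorphism $TL_N(D_n)\to\mathcal T_N(D_n)$.*

*This algebra is free, with a basis consisting of the webs $e_w$, $w\in W(D_n)$, such that*

1. *$w$ has no skew clique of size $N+1$, and*
2. *if $N\ge3$, neither $w$ nor $ws_0$ has a symmetric clique of size $2N$.*

*These conditions describe the $N$-admissible elements. The rank is $\frac12\sum f_{\mu,\nu}^2$, where the sum is over the bipartitions with $\mu_1+\nu_1\le N$ and, if $N\ge3$, with $\mu_1,\nu_1<N$.*

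For $N=k=2$ and $Q=v$, these are the algebras of [10, Theorems 4.1 and 4.2]. The rank formulas then reduce to $(n+2)C(n)-1$ and $\frac{n+3}2C(n)-1$, where $C(n)$ is the Catalan number.

Graham's theorem suggests that the $N$-admissible elements might index a basis in every type. This is false, and we can list the exceptions among finite groups.

**Theorem 4.3.** *Let $X$ be a connected Coxeter graph of finite type. The elements $B_w$, with $w$ $N$-admissible, form a basis of $TL_N(X)$ for every $N\ge2$ if and only if $X$ is not $E_6$, $E_7$, $E_8$ or $H_4$. They fail to do so for $N=5$ in type $E$, and for $N=3$ in type $H_4$.*

## 5. Combinatorics of cliques

For a Coxeter group with root system $\Phi$, write $\operatorname{Inv}(w)=\{\alpha\in\Phi^+:w\alpha<0\}$. Recall that $\ell(w)=\ell(wy^{-1})+\ell(y)$ if and only if $\operatorname{Inv}(y)\subseteq\operatorname{Inv}(w)$. In that case
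$$\operatorname{Inv}(w)=\operatorname{Inv}(y)\sqcup y^{-1}\operatorname{Inv}(wy^{-1}).$$
In type $B$, the inversions correspond to the crossing pairs, with $\{p,q\}$ and $\{-p,-q\}$ identified.

We first translate factors into cliques. The analogous fact in type $A$ follows from work of Tenner [23].

**Lemma 5.1.** *Let $w\in W(B_n)$.*

(i) *The element $w$ has a factor $w_J$ for some $N$-interval $J$ if and only if it has a skew clique of size $N+1$.*

(ii) *It has the factor $w_J$ for $J=\{s_0,\dots,s_{k-1}\}$ if and only if it has a symmetric clique of size $2k$.*

*Proof.* If $w=xw_Jy$ with lengths adding, then $y^{-1}\{i,\dots,i+N\}$, respectively $y^{-1}(\pm[k])$, is a clique of the required kind.

For the converse, define $p\prec q$ to mean $p<q$ and $w(p)<w(q)$. This partial order is reversed by negation, and its antichains are the cliques.

A linear order on $\pm[n]$ which is reversed by negation determines an element $y\in W(B_n)$, namely its isomorphism with the usual order. If the linear order extends $\prec$, then $\operatorname{Inv}(y)\subseteq\operatorname{Inv}(w)$.

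Suppose that we have such an extension in which the clique $K$ is consecutive and increasing, and in case (i) lies in the upper half. Reversing $K$ and $-K$ gives another such extension. It corresponds to $w_Jy$ for a set $J$ of the required form, and
$$\operatorname{Inv}(y)\subseteq\operatorname{Inv}(w_Jy)\subseteq\operatorname{Inv}(w).$$
Thus $w_J$ is a factor of $w$. It remains to construct the extension.

In case (i), we first change the clique. The poset $K\cup-K$ is a union of two antichains, so it has no chain of three elements. Each of its elements is therefore of exactly one of three kinds: above another element, below another element, or isolated. Negation exchanges the first two kinds.

Replace $K$ by the elements of the first kind together with the positive isolated elements. The new $K$ contains one element of each opposite pair, and consists of maximal elements of $K\cup-K$. It is therefore a skew clique of size $N+1$, and no $p,q\in K$ satisfy $p\preceq-q$.

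It follows that the upper set $U$ generated by $K$ is disjoint from $-U$. Let $M$ be the complement of $U\cup-U$. List the blocks
$$-(U\setminus K),\quad -K,\quad M,\quad K,\quad U\setminus K,$$
each in increasing order. Every final union of blocks is an upper set for $\prec$, so this is the required extension.

In case (ii), let $U$ be the set of elements strictly above some element of $K$. Since $K=-K$ is an antichain, the sets $-U$, $K$ and $U$ are disjoint. Each remaining element is incomparable with all of $K$. Let $M_-$ and $M_+$ be the negative and positive remaining elements. The blocks $-U,\ M_-,\ K,\ M_+,\ U$, each in increasing order, give the extension. ∎

For $w\in W(B_n)$, let $\pi(w)$ be the element of $\{w,ws_0\}$ which lies in $W(D_n)$. Let $G\subseteq W(B_n)$ be the set of elements with no skew clique of size $N+1$. Let $G'\subseteq G$ consist of those which have a symmetric clique of size $2N$.

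**Lemma 5.2.** *We have $Gs_0=G$, and $\pi$ is injective on $G'$. Every $N$-admissible element of $W(D_n)$ lies in $G$. If $N\ge3$, it lies outside $\pi(G')$.*

*Proof.* The permutation $s_0$ preserves the relative order of $p$ and $q$ whenever $q\ne-p$. Hence $Gs_0=G$.

Let $w\in G'$, and let $K_+$ be the positive half of a symmetric clique of size $2N$. Then $w$ is negative on $K_+$. If $w(q)<0$ for another $q>0$, then $K_+\cup\{-q\}$ would be a skew clique of size $N+1$. So exactly $N$ of $w(1),\dots,w(n)$ are negative. Thus $G'$ lies in a single coset of $W(D_n)$, and $\pi$ is injective on it.

Let $\ell'$ count the inversions $\{p,q\}$ with $q\ne-p$. This function restricts to the length function of $W(D_n)$. It is unchanged by multiplication by $s_0$ on either side, and it is additive whenever $\ell$ is.

Suppose that $w=xw_Jy$ with $\ell$ additive. Choose $a,b,c\in\{0,1\}$ so that all three factors of
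$$\pi(w)=(xs_0^a)(s_0^aw_Js_0^b)(s_0^bys_0^c)$$
lie in $W(D_n)$. Their lengths in $W(D_n)$ add.

If $J$ is an $N$-interval, then $a=b$, and the middle factor is the longest element of a standard parabolic subgroup of type $A_N$. If $J=\{s_0,\dots,s_{N-1}\}$, then $w_J$ commutes with $s_0$. The middle factor is then the longest element for $\{s_{\bar1},s_1,\dots,s_{N-1}\}$, which is connected when $N\ge3$. Lemma 5.1 completes the proof. ∎

To count the elements without large cliques, we use Kato's exotic nilpotent cone. Let $V=\mathbb C^{2n}$ carry a symplectic form $\langle\ ,\ \rangle$. The cone $\mathfrak N$ consists of the pairs $(u,x)$ with $u\in V$ and $x$ a nilpotent self-adjoint endomorphism of $V$.

A complete flag $F$ is *symplectic* if $F_i^\perp=F_{2n-i}$ for all $i$. For two symplectic flags, define the vector space
$$\mathfrak n(F,F')=\{(u,x)\in\mathfrak N:\ u\in F_n\cap F'_n,\ \ xF_i\subseteq F_{i-1},\ \ xF_i'\subseteq F'_{i-1}\text{ for all }i\}.$$

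**Theorem 5.3 (Kato; Achar, Henderson; Nandakumar, Rosso, Saunders).**

(i) *The $Sp(V)$-orbits $\mathbb O_{\mu,\nu}$ in $\mathfrak N$ are indexed by bipartitions of $n$. For $(u,x)\in\mathbb O_{\mu,\nu}$, we have $x^j=0$ if and only if $j\ge\mu_1+\nu_1$, and $x^ju=0$ if and only if $j\ge\mu_1$.*

(ii) *Among the $|W(B_n)|$ relative positions of two symplectic flags, exactly $f_{\mu,\nu}^2$ have the property that $\mathbb O_{\mu,\nu}\cap\mathfrak n(F,F')$ is dense in $\mathfrak n(F,F')$.*

Part (i) is read off from the normal form in [1, Theorem 6.1]; see also [15]. Part (ii) is the exotic Robinson–Schensted correspondence of [18]. It compares two indexings of the irreducible components of the exotic Steinberg variety: by relative positions, and by pairs of standard bitableaux whose shape records the generic orbit.

**Lemma 5.4.** *At most $r_{N,k}$ elements of $W(B_n)$ satisfy conditions* (1) *and* (2) *of Theorem 4.1.*

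*Proof.* Choose a basis $\{\varepsilon_p:p\in\pm[n]\}$ of $V$ with $\langle\varepsilon_p,\varepsilon_q\rangle\ne0$ exactly when $q=-p$. Let $F$ be the flag obtained by listing this basis in increasing order of $p$. Let $F^w$ be the flag obtained by listing it in decreasing order of $w(p)$. Both flags are symplectic, and the pairs $(F,F^w)$ represent each relative position once.

Let $w$ satisfy the two conditions, and let $(u,x)\in\mathfrak n(F,F^w)$. By Theorem 5.3, it suffices to show that $x^N=0$ and $x^{k-1}u=0$.

Write $x_{pq}$ for the coefficient of $\varepsilon_p$ in $x\varepsilon_q$. It vanishes unless $p<q$ and $w(p)>w(q)$. Hence each entry of $x^N$ is a sum of products
$$x_{p_0p_1}x_{p_1p_2}\cdots x_{p_{N-1}p_N}$$
over cliques $p_0<\dots<p_N$ with prescribed ends.

By condition (1), every such clique contains an opposite pair. Let $p_i=-q$ and $p_j=q$ be the pair with $q$ largest. Group the terms according to $i$, $j$ and the outer sequences $p_0,\dots,p_i$ and $p_j,\dots,p_N$. The inner indices have absolute value less than $q$, so changing them does not change the outermost opposite pair. The sum over a group therefore has $(x^{j-i})_{-q,q}$ as a factor.

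This entry is a multiple of $\langle x^{j-i}\varepsilon_q,\varepsilon_q\rangle$. That pairing vanishes, because $x^{j-i}$ is self-adjoint and the form is alternating. Thus $x^N=0$.

The vector $u$ is a combination of the $\varepsilon_p$ with $p<0<w(p)$. If $x^{k-1}u\ne0$, there are indices
$$p_1<\dots<p_k<0\qquad\text{with}\qquad w(p_1)>\dots>w(p_k)>0.$$
With their negatives they form a symmetric clique of size $2k$, contrary to condition (2). ∎

## 6. Proofs of the main results

We begin with the bases. The following criterion allows us to compute at $v=Q=1$.

**Lemma 6.1.** *In the situation of Lemma 1.1, suppose that $W$ is a Weyl group. Let $r$ be the dimension of the quotient of $\mathbb QW$ by the ideal generated by the sums $\sum_{w\in W_J}w$, $J\in\mathcal F$. If $|W^{\mathcal F}|\le r$, then equality holds, and $\{B_w:w\in W^{\mathcal F}\}$ is an $\mathcal A$-basis of $\mathcal H(X)/I$.*

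*Proof.* Embed $\mathcal A$ in $\widehat{\mathcal A}=\mathbb Q[[v-1]]$, or in $\mathbb Q[[v-1,Q-1]]$ in type $B$. The algebra $\widehat{\mathcal A}\otimes\mathcal H(X)$ is free of finite rank over this complete local ring. Its reduction $\mathbb QW$ is a product of matrix algebras over $\mathbb Q$. By lifting matrix units, it is a product of matrix algebras of the same sizes over $\widehat{\mathcal A}$.

We have $C_J^2=c_JC_J$, where $c_J$ reduces to $|W_J|$ and so is a unit. Thus $C_J/c_J$ is idempotent. An idempotent matrix over $\widehat{\mathcal A}$ is zero if its reduction is zero, and otherwise generates the whole matrix algebra as an ideal. It follows that $\widehat{\mathcal A}\otimes(\mathcal H(X)/I)$ is free of rank $r$.

A spanning family of size at most $r$ is a basis of this module. Hence the spanning family of Lemma 1.1 has size $r$ and is linearly independent over $\mathcal A$. ∎

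The number $r$ is the sum of the squared dimensions of those simple modules which have no nonzero $W_J$-fixed vector for any $J\in\mathcal F$.

**Proposition 6.2.** *The elements $B_w$, with $w$ as in Theorem 4.1 or 4.2, form a basis of $TL_{N,k}(B_n)$ or $TL_N(D_n)$ respectively. The ranks and the descriptions of the $N$-admissible elements are as stated there.*

*Proof.* We use the standard description of the simple $\mathbb QW(B_n)$-modules $V_{\mu,\nu}$ [8, §§5.5, 6.1]. The module $V_{\mu,\nu}$ has dimension $f_{\mu,\nu}$. Its restriction to $W(B_j)$ contains $V_{\mu',\nu'}$ exactly when $\mu'\subseteq\mu$ and $\nu'\subseteq\nu$. The restriction of $V_{\mu',\nu'}$ to the symmetric group $\mathfrak S_j$ is induced from the outer product of the Specht modules for $\mu'$ and $\nu'$. The two simple modules of $W(B_j)$ on which $W(D_j)$ acts trivially are $V_{(j),\emptyset}$, which is trivial, and $V_{\emptyset,(j)}$.

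Consequently $V_{\mu,\nu}$ has a nonzero vector fixed by

- $\mathfrak S_{N+1}$ if and only if $\mu_1+\nu_1>N$;
- $W(B_k)$ if and only if $\mu_1\ge k$;
- $W(D_N)$ if and only if $\max(\mu_1,\nu_1)\ge N$.

In type $B$, this gives $r=r_{N,k}$. The assertions follow from Lemmas 5.1, 5.4 and 6.1.

Taking $k>n$ and then $k=N$, we obtain
$$|G|=\sum_{\mu_1+\nu_1\le N}f_{\mu,\nu}^2,\qquad|G'|=\sum_{\mu_1=N}f_{\mu,\emptyset}^2 .$$

In type $D$, Lemma 1.2 at $v=1$ shows that $r$ is half the dimension of the corresponding quotient of $\mathbb QW(B_n)$. This is the rank stated in Theorem 4.2. It equals $\frac12|G|$ for $N=2$, and $\frac12|G|-|G'|$ for $N\ge3$.

The set described in Theorem 4.2 is $G\cap W(D_n)$, with $\pi(G')$ removed when $N\ge3$. By Lemma 5.2 it has exactly $r$ elements and contains all the $N$-admissible ones. Lemma 6.1 shows that the two sets agree and index a basis. ∎

We turn to the presentations. Relation (B2) comes from an identity in $\mathcal H(B_n)$. For $2\le a\le n$, put
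$$Y=\sum_{j=1}^av^{j-a}\,T_{j-1}\cdots T_1,\qquad Y'=\sum_{j=1}^av^{1-j}\,T_j\cdots T_{a-1},\qquad P'=C_{\{s_2,\dots,s_{a-1}\}},$$
where empty products are $1$. By (1.1), $P_a=YP'=Y'P_{a-1}$.

**Lemma 6.3.** *We have $Z_a=(YB_0-\kappa_a)\,Y'Z_{a-1}$.*

*Proof.* Put $g_j=T_j\cdots T_{a-1}Z_{a-1}$ and $g=Y'Z_{a-1}=\sum_jv^{1-j}g_j$.

The shortest representatives of $W(B_a)/W(B_{a-1})$ are $s_j\cdots s_{a-1}$ and $s_{j-1}\cdots s_1s_0s_1\cdots s_{a-1}$, for $1\le j\le a$. So (1.1) gives
$$Z_a=YT_0g_1+Q^{-1}v^{1-a}g.$$

Write $Z_{a-1}=P_{a-1}h$. Then $g=P_ah$, so $Yg=[a]g$. Also $g_1=P'T_1\cdots T_{a-1}h$, so $Yg_1=v^{a-1}g$.

Since $T_0g_j=Qg_j$ for $j\ge2$, we have
$$B_0g=T_0g_1-Qg_1+(Q+Q^{-1})g.$$
Therefore
$$YB_0g-Z_a=\big((Q+Q^{-1})[a]-Qv^{a-1}-Q^{-1}v^{1-a}\big)g=\kappa_ag.\qquad∎$$

For a composition $\mathbf a$ with first part $a$, write $C_{\mathbf a}=P_aC'_{\mathbf a}$, where $C'_{\mathbf a}$ is the contribution of the other parts. It commutes with $T_0,\dots,T_{a-1}$.

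**Proposition 6.4.** *Impose only* (W1), (W2), (B1) *and* (B2). *Then $B_i\mapsto e_i$ identifies $\mathcal H=\mathcal H(B_n)$ with the algebra of decorated webs from $1^n$ to itself. Every web $1^n\to\mathbf a$ lies in $m_{\mathbf a}\mathcal H$, every web $\mathbf a\to1^n$ lies in $\mathcal H\Delta_{\mathbf a}$, and*
$$\Delta_{\mathbf a}(\beta_a\otimes1)m_{\mathbf a}=Z_aC'_{\mathbf a}.$$
*The same holds with* (D1) *and* (D2) *in place of* (B1) *and* (B2), *taking $\mathcal H=\mathcal H'$ and $T_0\mapsto t$, and replacing $\beta_a,Z_a$ by $\beta_a^\pm,Z_a^\pm$.*

*Proof.* We first construct a functor $\Gamma$ from decorated webs of type $B$ to right $\mathcal H$-modules. On undecorated webs, we induce the functor of Theorem 3.1, so that $\Gamma(\mathbf a)=C_{\mathbf a}\mathcal H$. We let $\beta_a\otimes1$ act by
$$P_aC'_{\mathbf a}h\mapsto Z_aC'_{\mathbf a}h.$$
By (1.1), this is an endomorphism of $C_{\mathbf a}\mathcal H$, given by left multiplication by an element of $\mathcal H(B_a)$. It therefore commutes with merges and splits which do not involve the first edge.

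Relation (B1) holds because $B_0^2=(Q+Q^{-1})B_0$. In checking (B2), we may suppress $C'_{\mathbf a}$. The merge $m_{a-1,1}$ acts as left multiplication by $Y'$, and $O_a$ acts as left multiplication by $YB_0$. Evaluating (B2) on the generator $P_{a-1}$ gives exactly Lemma 6.3.

For the reflected relation, evaluate on $P_a$. Since $B_0$ commutes with $P'$,
$$(YB_0-\kappa_a)P_a=P_a(B_0Y^*-\kappa_a)=P_{a-1}Y'^*(B_0Y^*-\kappa_a).$$
Splitting and applying $\beta_{a-1}\otimes1$ gives $Z_{a-1}Y'^*(B_0Y^*-\kappa_a)$. This equals $Z_a^*=Z_a$ by Lemma 6.3, as required.

In type $D$, set $Q=1$. Let $\beta_a^+$ and $\beta_a^-$ act as the parity-preserving and parity-reversing parts of $\Gamma(\beta_a)$. Then (D1) is clear. We have $\Gamma(O_a)=[a]+\Gamma(O_a^-)$ and $\kappa_a=[a]+[a-2]$, so the relations (D2) are the homogeneous parts of (B2). Thus $\Gamma$ exists in both types.

Next, the stated assignments define a homomorphism $\psi$ from $\mathcal H$ to the web algebra. All the Hecke relations follow from Theorem 3.1, interchange of layers, and (B1) or (D1), except for the braid relation of length four. To obtain it, compute $\Delta_{1,1}\beta_2m_{1,1}$ using (B2) and using its reflection:
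$$e_1e_0e_1e_0-\kappa_2e_1e_0=e_0e_1e_0e_1-\kappa_2e_0e_1.$$
Given the quadratic relations, this is equivalent to $T_1T_0T_1T_0=T_0T_1T_0T_1$. In type $D$, the same computation with $\beta_2^+$ gives $e_1te_1t=te_1te_1$, which is again the braid relation.

The map $\Gamma\psi(h)$ is left multiplication by $h$, so $\psi$ is injective.

We claim that $fm_{\mathbf a}\in m_{\mathbf b}\psi(\mathcal H)$ for every layer $f:\mathbf a\to\mathbf b$. For merges and splits this is Lemma 3.2. A decoration on an edge labelled $1$ slides down past $m_{\mathbf a}$. For a decoration on an edge labelled $a\ge2$, use (W1) to make $m_{a-1,1}\otimes1$ the top layer of $m_{\mathbf a}$. Then (B2) or (D2) rewrites the product using only decorations on edges with smaller labels. The claim follows by induction on $a$.

Hence every web $1^n\to\mathbf a$ lies in $m_{\mathbf a}\psi(\mathcal H)$. In particular $\psi$ is surjective. The reflected argument treats webs $\mathbf a\to1^n$, and the displayed formula in the statement follows by applying $\Gamma$. ∎

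*Proofs of Theorems 4.1 and 4.2.* It remains to identify the span of the webs which are declared to be zero.

Suppose that a web has an edge with label greater than $N$, and cut it horizontally through that edge. By Proposition 6.4, it equals $h\Delta_{\mathbf a}m_{\mathbf a}h'=hC_{\mathbf a}h'$, where $\mathbf a$ has a part greater than $N$. By (1.1), this lies in the ideal generated by the $C_J$ for $N$-intervals $J$. Conversely, each such $C_J$ is a web with an edge labelled $N+1$.

Similarly, a web with a decorated edge labelled $k$ equals $hZ_kC'_{\mathbf a}h'$, and $Z_k$ is itself such a web. Thus the webs declared zero in Theorem 4.1 span precisely the ideal defining $TL_{N,k}(B_n)$.

In type $D$, first allow webs of both parities. The same argument and Lemma 1.2 show that the webs declared zero span $I\oplus IT_0$. The relations are homogeneous, so taking even parts gives $\mathcal T_N(D_n)\cong TL_N(D_n)$.

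Both isomorphisms send $B_w$ to $e_w$. Proposition 6.2 supplies the remaining assertions. ∎

For Theorem 4.3 we need two lemmas on root systems. Let $\alpha_i$ be the simple roots, define $\omega_j$ by $(\omega_j,\alpha_i)=\delta_{ij}$, and write $w_0=w_S$. Note that $\operatorname{Inv}(w_0w)=\Phi^+\setminus\operatorname{Inv}(w)$. We call a vector $\xi$ *positive on* a set of roots if $(\xi,\alpha)>0$ for every $\alpha$ in the set.

**Lemma 6.5.** *Let $J=S\setminus\{s_j\}$. Then $w_J$ is a factor of $w$ if and only if some $\xi\in W\omega_j$ is positive on $\operatorname{Inv}(w_0w)$.*

*Proof.* The vectors $\xi\in W\omega_j$ are the $y^{-1}\omega_j$ with $y$ shortest in $W_Jy$. For such $y$, the product $w_Jy$ is reduced, and
$$\operatorname{Inv}(w_Jy)=\{\alpha\in\Phi^+:(\xi,\alpha)\le0\}.$$
The element $w_J$ is a factor of $w$ exactly when one of these sets lies in $\operatorname{Inv}(w)$. ∎

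The next lemma compares factors with root subsystem patterns in the sense of Billey and Postnikov [3].

**Lemma 6.6.** *Let $w$ be $N$-admissible. Suppose that $\Psi\cap\Phi^+\subseteq\operatorname{Inv}(w)$, where $\Psi=g\Phi_J$ for some $g\in W$ and some connected $J$ with $|J|=N$. Then the $B_u$, with $u$ $N$-admissible, are not a basis of $TL_N(X)$.*

*Proof.* Put $W'=gW_Jg^{-1}$. An element of maximal length in $wW'$ makes every root of $\Psi\cap\Phi^+$ negative. Only one element of the coset has this property, since $W'$ acts simply transitively on the positive systems of $\Psi$. Thus $w$ is longer than all other elements of $wW'$.

Specialize the parameters to $1$. The sum of the elements of $wW'$ is $wgC_Jg^{-1}$, which lies in the defining ideal. By Lemma 1.1, $w$ is then congruent to a combination of shorter $N$-admissible elements. A basis would remain a basis under specialization. ∎

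**Lemma 6.7.** *The $B_w$ with $w$ $5$-admissible are not a basis of $TL_5(E_n)$ for $n=6,7,8$.*

*Proof.* Consider $E_6$, with roots of squared length $2$. Its connected subgraphs with five nodes have types $A_5$, $D_5$ and $D_5$. The corresponding orbits $W\omega_j$ consist of the roots in the first case, and of minuscule weights in the other two.

Let $\gamma_1,\gamma_2,\gamma_3$ be consecutive simple roots in a subgraph $K$ of type $A_3$. Define $w$ by $w_0w=w_Ks_{\gamma_3}$. Then
$$\Theta:=\operatorname{Inv}(w_0w)=\{\gamma_1,\ \gamma_2,\ \gamma_1+\gamma_2,\ \gamma_2+\gamma_3,\ \gamma_1+\gamma_2+\gamma_3\}.$$
An integral weight positive on $\Theta$ has inner product at least $2$ with both $\gamma_1+\gamma_2$ and $\gamma_1+\gamma_2+\gamma_3$. No root or minuscule weight does so. By Lemma 6.5, $w$ is $5$-admissible.

The subsystem $\Psi=\Phi\cap\gamma_1^\perp$ is conjugate to the standard subsystem of type $A_5$. It misses $\Theta$, since the inner products of $\gamma_1$ with the five roots above are $2,-1,1,-1,1$. So Lemma 6.6 applies.

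All factors of $w$ in $W(E_7)$ or $W(E_8)$ lie in $W(E_6)$. Hence the same $w$ and $\Psi$ work in those types. ∎

**Lemma 6.8.** *The $B_w$ with $w$ $3$-admissible are not a basis of $TL_3(H_4)$.*

*Proof.* Number the nodes $1,2,3,4$ in order, with $m(s_1,s_2)=5$. Take roots of squared length $2$, and put $\tau=(1+\sqrt5)/2$. Inverting the Gram matrix gives
$$|\omega_1|^2=8+12\tau,\qquad|\omega_4|^2=2\tau^2.$$
The coefficients of positive roots lie in $\mathbb Z_{\ge0}+\mathbb Z_{\ge0}\tau$. This follows from the usual reduction to dihedral subgroups [14, §5.4].

Let $K=\{s_1,s_2,s_3\}$, and define $w$ by $w_0w=w_Ks_3$. Then $\Theta:=\operatorname{Inv}(w_0w)=\Phi_K^+\setminus\{\alpha_3\}$.

Suppose that $\xi\in W\omega_1\cup W\omega_4$ is positive on $\Theta$, and put $\xi_i=(\xi,\alpha_i)$. As $s_3\Theta=\Theta$, we may assume $\xi_3\ge0$. Each $\xi_i$ is a coefficient of a root. Thus each of $\xi_1,\xi_2,\xi_3$ is $0$, $1$ or at least $\tau$, and $\xi_1,\xi_2\ne0$.

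The vector $\rho=\tau^2\alpha_1+2\tau\alpha_2+\tau\alpha_3$ has squared length $2$. If $(\xi_1,\xi_2,\xi_3)\ne(1,1,0)$, then $(\xi,\rho)\ge1+4\tau$. The Cauchy–Schwarz inequality would give $2|\xi|^2\ge17+24\tau$, which is false for both orbits.

So $(\xi_1,\xi_2,\xi_3)=(1,1,0)$. The projection of $\xi$ to the span of $\Phi_K$ is then
$$\tfrac12\big((5+7\tau)\alpha_1+(6+8\tau)\alpha_2+(3+4\tau)\alpha_3\big),$$
of squared length $(11+15\tau)/2$. This exceeds $|\omega_4|^2$, so $\xi\in W\omega_1$.

The remaining component of $\xi$ is $\lambda\omega_4$ with $\lambda\in\mathbb Q(\tau)$. Comparing lengths gives $(2\tau\lambda)^2=5+9\tau$. This is impossible, because the Galois conjugate $14-9\tau$ is negative. By Lemma 6.5, $w$ is $3$-admissible.

The elements $w_0$ and $w_K$ act as $-1$ on the spans of $\Phi$ and $\Phi_K$ respectively. So $w_0w_K$ is a reflection, and $\omega_4$ is proportional to a root. All roots are conjugate, so we may choose $g$ with $g\alpha_2$ proportional to $\omega_4$.

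Let $J=\{s_2,s_3,s_4\}$. The only roots of $\Phi_J$ orthogonal to $\alpha_2$ are $\pm\alpha_4$, so $g\Phi_J\cap\Phi_K=\{\pm g\alpha_4\}$. As $W_K$ is transitive on $\Phi_K$ and fixes $\omega_4$, we may also arrange that $g\alpha_4=\alpha_3$. Then $g\Phi_J$ misses $\Theta$, and Lemma 6.6 applies. ∎

**Lemma 6.9.** *The $B_w$ with $w$ $3$-admissible form a basis of $TL_3(F_4)$.*

*Proof.* Number the nodes $1,2,3,4$ in order, with $\alpha_1,\alpha_2$ long. Up to positive scalars, $W\omega_1$ and $W\omega_4$ are the sets of long and short roots.

Let $\Omega$ be the set of $z\in W$ such that some root is positive on $\operatorname{Inv}(z)$. By Lemma 6.5, $|\Omega|$ is the number of elements which are not $3$-admissible. Let $d$ be the dimension of the defining ideal in $\mathbb QW$. By Lemma 6.1, it suffices to prove $d\le234\le|\Omega|$.

*The bound on $d$.* The number $d$ is the dimension of the image of $\mathbb QW$ in its action on the functions on $\Phi$. Consider the $24$ roots of one length. The even functions on them form a module of dimension $12$, containing the quadratic forms as a submodule of dimension $1+9$. The odd functions form a module of dimension $12$, containing the linear forms.

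Each of the two permutation modules is therefore a sum of modules of dimensions $1,9,4,2,8$, and the first three are common to both. Hence
$$d\le1+81+16+2(4+64)=234.$$

*Elements of $\Omega$.* The set $\Omega$ is closed under taking factors, under inversion, and under the graph symmetry $i\mapsto5-i$.

Suppose that $s_{i_1},s_{i_2},\dots,s_{i_l}$, applied in turn to a root $\xi$, lower its height at every step. Then $\xi$ is positive on all the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. No two of these are opposite, so the word is reduced, and they form $\operatorname{Inv}(s_{i_l}\cdots s_{i_1})$. This element therefore lies in $\Omega$.

Writing roots by their coefficients, we have the descending paths
$$1232\xrightarrow{4}1231\xrightarrow{3}1221\xrightarrow{2}1121\xrightarrow{1}0121\xrightarrow{3}0111\xrightarrow{2}0011,\qquad1111\xrightarrow{1}0111,$$
$$0011\xrightarrow{3}0001\xrightarrow{4}-0001\xrightarrow{3}-0011,$$
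$$0011\xrightarrow{4}0010\xrightarrow{3}-0010\xrightarrow{2}-0110\xrightarrow{1}-1110 .$$

Let $\xi,\eta$ be any two of the eight short roots in the first line, possibly equal. Descend from $\xi$ to $0011$, then along the second line to $-0011$, and then to $-\eta$ by reversing a path in the first line. The resulting $z\in\Omega$ has the factor $s_3s_4s_3$, so it is not fully commutative.

The set $\operatorname{Inv}(z)$ contains two roots with sum $\xi$. Any root $\xi'$ positive on both satisfies $2(\xi,\xi')/(\xi',\xi')\ge2$. Since $\xi$ is short, this forces $\xi'=\xi$. Thus $z$ determines $\xi$, and also $\eta=-z\xi$. We obtain $64$ elements of $\Omega$. The graph symmetry gives $64$ more, for which the unique root is long.

The group has $106$ fully commutative elements [22]. As $128+106=234$, it remains to show that they all lie in $\Omega$.

*The fully commutative elements.* In a reduced word for such an element, the letters $2$ and $3$ alternate. Otherwise commutations would produce $212$, $343$ or two equal adjacent letters. Call these letters $c_1,\dots,c_l$, and extend the alternation formally to $c_0$ and $c_{l+1}$.

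For $0\le i\le l+1$, consider the letter in $\{1,4\}$ which commutes with $c_i$. Let $\sigma_i$ be the number of times it occurs between $c_{i-1}$ and $c_{i+1}$, ignoring any bound that is not an actual letter of the word. Reducedness gives $\sigma_i\in\{0,1\}$. The string $\sigma=\sigma_0\cdots\sigma_{l+1}$ and the choice of $c_0$ determine the element.

Avoidance of $121$ and $434$ forbids two $1$'s at distance two in $\sigma$. Avoidance of $2323$ and $3232$ forbids two adjacent $0$'s in $\sigma_2\cdots\sigma_{l-1}$. Hence $\sigma_2\cdots\sigma_{l-1}$ is a segment of $0110$, and $l\le6$.

Passing to a segment of $\sigma$ gives a factor of the element. So does changing a $1$ to a $0$ in the first two or last two places. We may therefore restrict attention to strings in which no $0$ in those places can be changed to $1$. Up to reversal, these are
$$\begin{gathered}11,\quad110,\quad1100,\quad0110,\quad1001,\quad01100,\quad11001,\\ 001100,\quad100110,\quad1001100,\quad1001001,\quad10011001.\end{gathered}$$
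Each is a segment of one of the palindromes $10011001$ and $1001001$.

Up to the graph symmetry, these two strings encode the words $4321324321$ and $43213234$. Both label descending paths displayed above. So every fully commutative element lies in $\Omega$. ∎

*Proof of Theorem 4.3.* The negative assertions are Lemmas 6.7 and 6.8.

Types $B$ and $D$ are covered by Proposition 6.2. Type $A$ is the case $k=1$ of type $B$, since the quotient of $\mathcal H(B_n)$ by $B_0$ is $\mathcal H(A_{n-1})$ with scalars extended.

In any type, the case $N=2$ is Graham's theorem [9, Theorem 6.2], together with Lemma 1.1. For $N=|S|$, the ideal is $\mathcal AC_S$ and only $w_0$ is excluded, so the assertion holds. For $N>|S|$, the ideal is zero. This settles $I_2(m)$ and $H_3$. It leaves only $F_4$ with $N=3$, which is Lemma 6.9. ∎

## 7. Applications

The algebras in Theorems 4.1 and 4.2 are free, so their presentations and bases survive every specialization. They hold over any commutative ring, in any characteristic, and for arbitrary invertible values of the parameters. For example, $TL_3(B_4)$ has dimension $305$ and $TL_3(D_4)$ has dimension $148$ over every field.

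The factors of an element do not change when a node is added to the graph. Hence the natural maps
$$TL_{N,k}(B_n)\to TL_{N,k}(B_{n+1}),\qquad TL_N(D_n)\to TL_N(D_{n+1})$$
send a basis to part of a basis, and are injective over every such ring.

The proof also yields an analogue of Schensted's theorem. Let $(\mu,\nu)$ be the bipartition whose orbit is dense in $\mathfrak n(F,F^w)$, in the notation of Lemma 5.4.

**Corollary 7.1.** *The largest skew clique of $w$ has size $\mu_1+\nu_1$, and the largest symmetric clique has size $2\mu_1$.*

*Proof.* By the proof of Lemma 5.4, the elements satisfying the conditions of Theorem 4.1 lie among those with $\mu_1+\nu_1\le N$ and $\mu_1<k$. Both sets have size $r_{N,k}$, so they coincide. Take $k>n$ for the first assertion and $N\ge n$ for the second. ∎

Two questions are left open. In types $E$ and $H_4$, we have not decided whether $TL_N(X)$ is free on some other basis. We have also not treated the classical affine types, where it would be natural to seek decorated web versions of [2, 6].

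## References

1. P.N. Achar and A. Henderson, *Orbit closures in the enhanced nilpotent cone*, Adv. Math. **219** (2008).
2. R. Biagioli, G. Fatabbi and E. Sasso, *Diagrammatic representations of generalized Temperley–Lieb algebras of affine types $\widetilde D$ and $\widetilde B$*, arXiv:2212.11588.
3. S. Billey and A. Postnikov, *Smoothness of Schubert varieties via patterns in root systems*, arXiv:math/0205179.
4. J. Brundan, *The $q$-Schur category and polynomial tilting modules for quantum $GL_n$*, arXiv:2407.07228.
5. S. Cautis, J. Kamnitzer and S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. **360** (2014).
6. D.C. Ernst, *Diagram calculus for a type affine $C$ Temperley–Lieb algebra, I, II*, arXiv:0910.0925 and arXiv:1101.4215.
7. C.K. Fan and R.M. Green, *On the affine Temperley–Lieb algebras*, arXiv:q-alg/9706003.
8. M. Geck and G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford University Press, 2000.
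9. J.J. Graham, *Modular representations of Hecke algebras and related algebras*, Ph.D. thesis, University of Sydney, 1995.
10. R.M. Green, *Generalized Temperley–Lieb algebras and decorated tangles*, J. Knot Theory Ramifications **7** (1998); arXiv:q-alg/9712018.
11. R.M. Green, *Cellular algebras arising from Hecke algebras of type $H_n$*, arXiv:q-alg/9712019.
12. R.M. Green, *On the Markov trace for Temperley–Lieb algebras of type $E_n$*, arXiv:0704.0283.
13. M. Härterich, *Murphy bases of generalized Temperley–Lieb algebras*, Arch. Math. **72** (1999).
14. J.E. Humphreys, *Reflection groups and Coxeter groups*, Cambridge University Press, 1990.
15. S. Kato, *An exotic Deligne–Langlands correspondence for symplectic groups*, Duke Math. J. **148** (2009).
16. A. Lacabanne, D. Tubbenhauer and P. Vaz, *Annular webs and Levi subalgebras*, arXiv:2204.00947.
17. G. Latifi and D. Tubbenhauer, *Minimal presentations of $\mathfrak{gl}_n$-web categories*, preprint, 2021.
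18. V. Nandakumar, D. Rosso and N. Saunders, *Irreducible components of exotic Springer fibres*, arXiv:1611.05844; Part II, arXiv:1710.08948.
19. L. Poulain d'Andecy and M. Zaimi, *Fused Hecke algebra and one-boundary algebras*, arXiv:2306.10937.
20. K.N. Raghavan, P. Samuel and K.V. Subrahmanyam, *RSK bases and Kazhdan–Lusztig cells*, Ann. Inst. Fourier **62** (2012).
21. Y. Shen, L. Song and W. Wang, *Affine and cyclotomic $q$-Schur categories via webs*, arXiv:2504.10270.
22. J.R. Stembridge, *The enumeration of fully commutative elements of Coxeter groups*, J. Algebraic Combin. **7** (1998).
23. B.E. Tenner, *Reduced decompositions and permutation patterns*, arXiv:math/0506242.
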